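\documentclass[aps,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\mud}{\mu_{\mathrm d}}
\newcommand{\mur}{\mu_{\mathrm r}}

\begin{document}

\title{Sharp mixing enhancement in a levitated droplet via small reciprocal deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reciprocal flow in a droplet oscillating with relative amplitude $\eps$ raises the local diffusion coefficient by an amount of order $\eps^2$ [Y.~Koyano \textit{et al.}, Phys. Rev. E \textbf{102}, 033109 (2020)].
Here we determine, in the same inviscid model, the rate at which the whole droplet is homogenized.
We prove that a slow beat of two Rayleigh modes of degree three, which is exactly reciprocal, multiplies this rate by $4.6598\ldots+\Ord(\eps)$.
The enhancement therefore persists as the amplitude tends to zero.
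This factor is optimal among slowly modulated reciprocal superpositions of Rayleigh modes with period $\Ord(\eps^{-2})$, whereas off-resonant forcing can make it arbitrarily large.
For a single standing mode we obtain the $\eps^2$ correction explicitly.
The sectoral mode of order $n$ accelerates mixing for $n=2,3,4$ and retards it for every $n\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

Acoustic levitation allows liquid samples to be held, merged, and processed without a container.
The contents of a merged droplet must then be mixed without contact, and experiments have achieved this by exciting shape oscillations~\cite{Watanabe}.
The observed flow appears reciprocal, so that fluid elements retrace their paths.
Such a flow can affect mixing only through its coupling with molecular diffusion.

Koyano \textit{et al.}~\cite{Koyano2020} analyzed this coupling for an inviscid droplet in the sectoral mode of order $n$ and relative amplitude $\eps$.
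At distance $\rho$ from the center in the equatorial plane, they obtained the direction-averaged diffusion coefficient
\begin{equation}
\frac{\bar D^{\mathrm{eff}}}{D}=1+\frac23(n-1)^2\rho^{2(n-2)}\eps^2 \label{source}
\end{equation}
to leading order in $\eps$ and in the molecular diffusion coefficient $D$.
The next order in $D$ was later calculated for planar flows~\cite{Koyano2022}.
Recently, exact coefficients were obtained for linear flows in the unbounded plane, where diffusion is enhanced on average but may be suppressed in one direction~\cite{Koyano2026}.
These results describe the spreading of a localized spot.
They do not give the mixing rate of a droplet with a moving impermeable surface, and the gain in Eq.~\eqref{source} vanishes with the amplitude.

Several tools for the global problem are available.
At small $D$, advection and diffusion can be averaged in Lagrangian coordinates~\cite{Krol,Thiffeault,Karrasch}, which leads to the dynamic Laplacian~\cite{Froyland}.
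Shear homogenizes a solute along closed streamlines~\cite{Rhines}, and first integrals of a strong flow limit its effect on relaxation~\cite{Berestycki,Constantin}.
The saturation of mass transfer in a circulating drop is a classical instance~\cite{Kronig}.
Oscillations with a phase difference produce a Stokes drift~\cite{Stokes}, which has been calculated for orbital sloshing~\cite{Bouvard} and for a deforming circular cavity~\cite{Liu}.

In this paper we let the Stokes drift reverse within each period.
The flow remains exactly reciprocal and the surface moves only by $\Ord(\eps)$, but the interior undergoes a finite strain.
Section~II constructs these flows and shows that the drift of Rayleigh modes is tangent to every concentric sphere.
Section~III expresses the mixing rate as an eigenvalue.
Section~IV proves three results for the enhancement factor $E$: the optimal value $4.6598\ldots$ for resonant oscillations, the absence of any bound off resonance, and an explicit formula for standing modes.
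The assumptions are examined in Sec.~V, and Sec.~VI summarizes the results.

\section{Flow field in a modulated droplet}

Lengths are measured in units of the droplet radius $R$, and times in units of $(\varrho R^3/\gamma)^{1/2}$, where $\varrho$ is the density and $\gamma$ the surface tension.
We use polar coordinates $(r,\theta,\varphi)$ and put $\bm n=\bm x/r$ and $\rho^2=x^2+y^2$.
The unit ball is $\Ball$.
The average, gradient, and Laplacian on the unit sphere are $\langle\cdot\rangle$, $\nabla_S$, and $\Delta_S$.

The droplet occupies $\Omega(t)=\{r<f(\bm n,t)\}$ and has volume $4\pi/3$.
As in Ref.~\cite{Koyano2020}, the flow is $\bm v=\nabla\Phi$ with $\nabla^2\Phi=0$.
At the surface,
\begin{gather}
\partial_t f=\partial_r\Phi-f^{-2}\nabla_S f\cdot\nabla_S\Phi, \label{kin}\\
\partial_t\Phi+\tfrac12|\nabla\Phi|^2+\kappa+p_{\mathrm{ac}}=C(t), \label{dyn}
\end{gather}
where $\kappa$ is the sum of the principal curvatures and $p_{\mathrm{ac}}$ is the applied pressure.
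A smooth shape history of constant volume determines $\bm v$ through Eq.~\eqref{kin}, and Eq.~\eqref{dyn} then gives the pressure that sustains it.
All flows below are exact solutions in this sense.

We call the motion \emph{reciprocal} with period $T$ if $f(\bm n,t+T)=f(\bm n,t)=f(\bm n,-t)$.
Then $\bm v(\bm x,T-t)=-\bm v(\bm x,t)$, so every fluid element retraces its path in the second half of the period.

Introduce the slow time $s=\eps^2t$ and consider the shapes
\begin{gather}
f=1+\eps f_1(\bm n,t,s)+\eps^2f_2(\bm n,t,s)+f_3(t),\qquad f_1=\bm n\cdot\bm\xi|_{r=1}, \label{shape}\\
\bm\xi=\sum_j\left[\nabla\psi_j(\bm x,s)\cos\nu_jt+\nabla\chi_j(\bm x,s)\sin\nu_jt\right]. \label{xi}
\end{gather}
The sum is finite, the frequencies $\nu_j>0$ are distinct, and $\psi_j,\chi_j$ are harmonic polynomials.
The function $f_2$ is a finite sum of spherical harmonics multiplied by trigonometric polynomials in $t$, with $\langle f_2\rangle=-\langle f_1^2\rangle$.
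The uniform term $f_3=\Ord(\eps^3)$ makes the volume exact.
All degrees and frequencies are fixed.
The coefficients are smooth in $s$ and are bounded, together with their derivatives, independently of $\eps$.
In the expansions below, $\partial_t$ is taken at fixed $s$.

Elliptic regularity for the Neumann problem \eqref{kin} gives $\Phi=\eps\Phi_1+\eps^2\Phi_2+\Ord(\eps^3)$, including any fixed number of derivatives.
Here $\nabla\Phi_1=\partial_t\bm\xi$, and $\Phi_2$ is a harmonic polynomial with
\begin{equation}
\partial_tf_2-\partial_r\Phi_2=f_1\partial_r^2\Phi_1-\nabla_Sf_1\cdot\nabla_S\Phi_1\qquad(r=1). \label{kin2}
\end{equation}

We call the oscillation \emph{resonant} if, for each $j$, both $\psi_j$ and $\chi_j$ are homogeneous of one degree $\ell_j\ge2$ and $\nu_j=\omega_{\ell_j}$, where
\begin{equation}
\omega_\ell^2=\ell(\ell-1)(\ell+2).
\end{equation}
This is an arbitrary finite superposition of Rayleigh modes~\cite{Rayleigh}, standing or traveling, with slowly varying amplitudes and phases.
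For $f=1+g$, the curvature is $\kappa=2-(2+\Delta_S)g+2g(1+\Delta_S)g$ up to cubic terms.
Hence a resonant oscillation needs only $p_{\mathrm{ac}}=\Ord(\eps^2)$.
It needs only $p_{\mathrm{ac}}=\Ord(\eps^3)$, which is the accuracy of the flow in Ref.~\cite{Koyano2020}, if in addition
\begin{equation}
\partial_t\Phi_2-(2+\Delta_S)f_2=-f_1\partial_r\partial_t\Phi_1-\tfrac12|\nabla\Phi_1|^2-2f_1(1+\Delta_S)f_1+C_2(t,s). \label{dyn2}
\end{equation}

When only one degree $\ell$ is excited, the right sides of Eqs.~\eqref{kin2} and \eqref{dyn2} contain even degrees $L\le2\ell$ and the frequencies $0$ and $2\omega_\ell$.
The component $L=0$ is fixed by the volume and by $C_2$.
Each other component has a unique solution with these frequencies if $\omega_L\ne2\omega_\ell$.
This holds for $\ell=3$, since $4\omega_3^2=120$ while $\omega_2^2,\omega_4^2,\omega_6^2=8,72,240$.
By uniqueness, $f_2$ is even under $(t,s)\mapsto(-t,-s)$ whenever $f_1$ is.

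Next we follow the fluid elements.
To label them by $\bm a\in\Ball$, raise the amplitude in Eq.~\eqref{shape} from $0$ to $\eps$ at $t=s=0$ and move the fluid by the corresponding potential flow.
Continuing with $\bm v$ gives volume-preserving maps $\bm X_t:\Ball\to\Omega(t)$, with $\bm X_0=\bm a+\eps\bm\xi(\bm a,0,0)+\Ord(\eps^2)$.

Let $\mathcal M$ denote the mean over $t$ at fixed $s$, and define
\begin{gather}
\bm u=\mathcal M\left[(\bm\xi\cdot\nabla)\nabla\Phi_1+\nabla\Phi_2\right]
=\sum_j\frac{\nu_j}{2}\{\psi_j,\chi_j\}+\nabla\mathcal M[\Phi_2], \label{drift}\\
\{\psi,\chi\}=(\nabla\psi\cdot\nabla)\nabla\chi-(\nabla\chi\cdot\nabla)\nabla\psi .
\end{gather}
The drift $\bm u$ is divergence free.
If $\bm\xi_S$ is the tangential part of $\bm\xi$, then at $r=1$
\[
\bm n\cdot(\bm\xi\cdot\nabla)\nabla\Phi_1=f_1\partial_r^2\Phi_1+\bm\xi_S\cdot\nabla_S\partial_tf_1-\bm\xi_S\cdot\partial_t\bm\xi_S .
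\]
After integration by parts in $t$, its mean equals the mean of the right side of Eq.~\eqref{kin2}.
Therefore
\begin{equation}
\bm n\cdot\bm u=0\qquad(r=1), \label{tangent}
\end{equation}
and this condition determines the last term of Eq.~\eqref{drift}.

Choose a trigonometric polynomial $\bm\eta$ in $t$ with $\partial_t\bm\eta=(\bm\xi\cdot\nabla)\nabla\Phi_1+\nabla\Phi_2-\bm u$.
The substitution $\bm x=\bm y+\eps\bm\xi(\bm y,t,s)+\eps^2\bm\eta(\bm y,t,s)$ turns $d\bm x/dt=\bm v$ into
$d\bm y/ds=\bm u(\bm y,s)+\Ord(\eps)$, with the remainder measured in $C^1$.
Let $\bm Z_s$ be the flow of $\bm u$, with $\bm Z_0$ the identity.
Gronwall's inequality for $\bm y$ and $\partial\bm y/\partial\bm a$ gives, for each fixed $\Theta$,
\begin{equation}
\|\bm X_t-\bm Z_{\eps^2t}\|_{C^1(\Ball)}=\Ord(\eps)\qquad(0\le t\le\Theta/\eps^2). \label{averaging}
\end{equation}

The drift of a resonant oscillation has a further property.
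If $\psi$ and $\chi$ are homogeneous of the same degree $\ell$, Euler's identity gives
$\bm x\cdot(\nabla\psi\cdot\nabla)\nabla\chi=(\ell-1)\nabla\psi\cdot\nabla\chi$.
This is symmetric in $\psi$ and $\chi$, so $\bm x\cdot\{\psi,\chi\}=0$.
Equation~\eqref{tangent} then forces $\nabla\mathcal M[\Phi_2]=0$.
Consequently, \emph{every resonant oscillation satisfies}
\begin{equation}
\bm x\cdot\bm u=0\quad\text{throughout }\Ball. \label{shell}
\end{equation}

\section{Mixing rate with the reciprocal flow}

The concentration obeys $\partial_tc+\bm v\cdot\nabla c=D\nabla^2c$ in $\Omega(t)$, with no flux through the surface.
In the labels $\bm a$ this becomes~\cite{Thiffeault}
\begin{equation}
\partial_tc=D\nabla\cdot(G\nabla c),\qquad \bm n\cdot G\nabla c|_{r=1}=0,\qquad G=F^{-1}F^{-\mathsf T},\quad F=\frac{\partial\bm X_t}{\partial\bm a}. \label{lag}
\end{equation}
We subtract the conserved mean of $c$ and write $\|\cdot\|$ for the norm of $L^2(\Ball)$.
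For a reciprocal flow, let $U$ be the solution operator over one period on functions of zero mean.
The \emph{mixing rate} $\Gamma$ is defined by setting the spectral radius of $U$ equal to $e^{-\Gamma T}$.
It is the slowest decay rate of an inhomogeneity.

With an overbar for the period average, define
\begin{equation}
Q_t(w)=\int_\Ball\nabla w\cdot G\nabla w,\qquad
\lambda=\min\left\{\bar Q(w):\ w\in H^1(\Ball),\ \int_\Ball w=0,\ \|w\|=1\right\}. \label{lambda}
\end{equation}
Thus $D\bar G$ is the effective diffusion tensor, and $\lambda$ is the first nonzero eigenvalue of the dynamic Laplacian~\cite{Froyland}.

We use the following version of the averaging principle of Refs.~\cite{Krol,Karrasch}, proved in Appendix~\ref{appavg}.
\emph{Suppose that, along a sequence of reciprocal flows, $DT\to0$ and $G(\bm a,Tt)$ converges uniformly on $\Ball\times[0,1]$ to a uniformly positive definite tensor. Then}
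\begin{equation}
\Gamma/D-\lambda\to0 . \label{limit}
\end{equation}
In particular, this holds for any fixed reciprocal flow as $D\to0$.

Two Neumann eigenvalues of the sphere at rest will appear.
Let $j_\ell$ be the spherical Bessel functions.
The slowest modes are the dipoles $j_1(k_{\mathrm d}r)\,\bm e\cdot\bm n$, where $\bm e$ is a unit vector.
The slowest radial mode is $j_0(k_{\mathrm r}r)$.
Here $k_{\mathrm d}=2.081576$ and $k_{\mathrm r}=4.493409$ are the first positive zeros of $j_1'$ and $j_1$~\cite{Abramowitz}, so that
\begin{equation}
\mud=k_{\mathrm d}^2=4.332959,\qquad \mur=k_{\mathrm r}^2=20.19073 .
\end{equation}
The \emph{enhancement factor} of a reciprocal flow is
\begin{equation}
E=\lim_{D\to0}\frac{\Gamma}{D\mud}=\frac{\lambda}{\mud}. \label{E}
\end{equation}

For a reciprocal flow of the form \eqref{shape} with $\eps^2T$ bounded, Eq.~\eqref{averaging} allows us to replace $\bm X_t$ by $\bm Z_s$ in $G$ with a uniform error $\Ord(\eps)$.
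Hence
\begin{equation}
\lambda=\lambda^0+\Ord(\eps),\qquad
Q^0(w)=\frac1{\eps^2T}\int_0^{\eps^2T}\|\nabla(w\circ\bm Z_s^{-1})\|^2\,ds, \label{Q0}
\end{equation}
where $\lambda^0$ is the minimum of $Q^0$ under the constraints of Eq.~\eqref{lambda}.

\section{Enhancement factor}

\subsection{Resonant oscillations}

By Eq.~\eqref{shell}, the drift of a resonant oscillation leaves every radial function unchanged.
Taking $w\propto j_0(k_{\mathrm r}r)$ in Eq.~\eqref{Q0} gives
\begin{equation}
\lambda^0\le\mur . \label{ceiling}
\end{equation}

We show that equality holds for two slightly detuned standing modes of degree three,
\begin{equation}
f_1=\sin^3\theta\cos3\varphi\,\cos\omega_3t+P_3(\cos\theta)\cos\left[(1+N^{-1})\,\omega_3t\right]. \label{beat}
\end{equation}
Here $P_3$ is the Legendre polynomial, $N$ is an integer, and $K=\eps^2N$ is fixed as $\eps\to0$.
We take $f_2$ from Eqs.~\eqref{kin2} and \eqref{dyn2}.
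The flow is then reciprocal with $T=2\pi N/\omega_3$, and $p_{\mathrm{ac}}=\Ord(\eps^3)$.

Introduce the harmonic polynomials
\begin{equation}
h_1=\tfrac13x^3-xy^2,\qquad \tilde h_1=x^2y-\tfrac13y^3,\qquad h_2=\tfrac13z^3-\tfrac12z\rho^2 .
\end{equation}
Equation~\eqref{beat} is the resonant oscillation with $\psi=h_1+h_2\cos(\omega_3s/K)$ and $\chi=-h_2\sin(\omega_3s/K)$.
Direct differentiation gives
\begin{equation}
\bm b=\{h_1,h_2\}=\left(z(x^2-y^2),\,-2xyz,\,3xy^2-x^3\right)=\nabla\tilde h_1\times\bm x. \label{b}
\end{equation}
Let $\mathcal R_\sigma$ be the flow of $\bm b$ for time $\sigma$.
Since $\bm u=-\tfrac12\omega_3\sin(\omega_3s/K)\,\bm b$, we have
\begin{equation}
\bm Z_s=\mathcal R_{\sigma(s)},\qquad \sigma(s)=\frac K2\left[\cos(\omega_3s/K)-1\right].
\end{equation}
The variance of $\sigma$ over a period is $K^2/8$.

The field $\bm b$ is cubic, so $\mathcal R_\sigma(q\bm x)=q\,\mathcal R_{q^2\sigma}(\bm x)$ for $q>0$.
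Put $w_\sigma=w\circ\mathcal R_{-\sigma}$.
Differentiating $w_\sigma(q\bm x)$ at $q=1$ yields
\begin{equation}
\bm x\cdot\nabla w_\sigma=\left[(\bm x-2\sigma\bm b)\cdot\nabla w\right]\circ\mathcal R_{-\sigma}.
\end{equation}
As $|\bm x|\le1$ and $\mathcal R_\sigma$ preserves volume, $\|\nabla w_\sigma\|\ge\|\bm x\cdot\nabla w-2\sigma\,\bm b\cdot\nabla w\|$.
Averaging the square over any time history of $\sigma$ gives
\begin{equation}
\overline{\|\nabla w_\sigma\|^2}\ge4\,\mathrm{Var}(\sigma)\,\|\bm b\cdot\nabla w\|^2. \label{shear}
\end{equation}
For large $K$, a slowly decaying distribution must therefore be nearly constant along the streamlines of $\bm b$.

Let $\mathcal V$ be the subspace of $H^1(\Ball)$ whose elements have zero mean on almost every concentric sphere.
We claim that
\begin{equation}
w\in\mathcal V,\quad w\ne0,\quad \bm b\cdot\nabla w=0\qquad\Longrightarrow\qquad\|\nabla w\|^2>\mur\|w\|^2. \label{gap}
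\end{equation}

For almost every $r$, the function $W(\bm n)=w(r\bm n)$ belongs to $H^1$ of the sphere and is invariant under the flow with stream function $\tilde h_1=\frac13\sin^3\theta\sin3\varphi$.
The zero set of $\tilde h_1$ consists of six meridians, which divide the sphere into six lunes.
Each open lune contains just one critical point of $\tilde h_1$, and every other level set in it is a single closed orbit.
Thus $W=W_i(\tilde h_1)$ almost everywhere in the $i$th lune.

Near a point of a bounding meridian other than a pole, $\tilde h_1$ is a regular coordinate.
There $W$ is an $H^1$ function of this coordinate alone, and is therefore continuous.
It follows that the limits $W_i(0)$ exist and agree for adjacent lunes.
Hence the trace of $W$ on all six meridians is one constant $W_*$.

In each lune, $\tilde h_1$ is a Dirichlet eigenfunction of $-\Delta_S$ with one sign, so the lowest Dirichlet eigenvalue is $12$.
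Using $\langle W\rangle=0$, we obtain
\begin{equation}
\langle|\nabla_SW|^2\rangle\ge12\langle(W-W_*)^2\rangle\ge12\langle W^2\rangle. \label{twelve}
\end{equation}

Now let $g(r)=j_3(k_{\mathrm r}r)$.
It is positive on $(0,1]$, because the first positive zero of $j_3$ exceeds that of $j_1$.
It solves $-r^{-2}(r^2g')'+12r^{-2}g=\mur g$, so integration by parts along almost every ray gives
\begin{equation}
\int_0^1\left[(\partial_rw)^2+\frac{12w^2}{r^2}-\mur w^2\right]r^2dr
=\int_0^1\left[\partial_r\!\left(\frac wg\right)\right]^2g^2r^2dr+\frac{g'(1)}{g(1)}\,w^2\big|_{r=1}. \label{picone}
\end{equation}
The term at the origin is $\Ord(rw^2)$.
It vanishes along a sequence of radii, since $\int_0^1w^2dr<\infty$ by Eq.~\eqref{twelve}.
The recurrences $j_3(k)=5j_2(k)/k-j_1(k)$ and $j_3'(k)=j_2(k)-4j_3(k)/k$, together with $j_1(k_{\mathrm r})=0$, give
\begin{equation}
\frac{g'(1)}{g(1)}=\frac{\mur-20}{5}>0 .
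\end{equation}
The right side of Eq.~\eqref{picone} is thus positive unless $w$ vanishes on the ray.
Averaging over rays and using Eq.~\eqref{twelve} proves Eq.~\eqref{gap}.

We deduce that there is a number $K_0$ such that, for $K\ge K_0$,
\begin{equation}
Q^0(w)\ge\mur\|w\|^2\qquad\text{for all }w\in\mathcal V. \label{nonradial}
\end{equation}
Otherwise there are $K_j\to\infty$ and $w_j\in\mathcal V$ with $\|w_j\|=1$ and $Q^0(w_j)<\mur$.
Choose $\sigma_j$ such that $\hat w_j=w_j\circ\mathcal R_{-\sigma_j}$ satisfies $\|\nabla\hat w_j\|^2\le\mur$.
Since $\mathcal R_\sigma$ preserves volume, spheres, and the field $\bm b$, we have $\hat w_j\in\mathcal V$, $\|\hat w_j\|=1$, and, by Eq.~\eqref{shear},
\[
\|\bm b\cdot\nabla\hat w_j\|^2=\|\bm b\cdot\nabla w_j\|^2\le2\mur/K_j^2 .
\]
A subsequence converges weakly in $H^1$ and strongly in $L^2$.
Its limit $w\in\mathcal V$ has $\|w\|=1$, $\bm b\cdot\nabla w=0$, and $\|\nabla w\|^2\le\mur$, contrary to Eq.~\eqref{gap}.

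Every $w$ of zero mean is the sum of a radial function of zero mean and an element of $\mathcal V$.
The two parts are orthogonal for the $L^2$ and Dirichlet products, and $\mathcal R_\sigma$ preserves the decomposition.
They are therefore orthogonal for $Q^0$.
The radial part satisfies the inequality in Eq.~\eqref{nonradial} by the definition of $\mur$.
Thus $\lambda^0=\mur$, and Eqs.~\eqref{limit}, \eqref{Q0}, and \eqref{ceiling} give the main result.

\medskip\noindent\textbf{Theorem 1.}
\emph{Every family of reciprocal resonant oscillations with $\eps^2T$ bounded satisfies $E\le\mur/\mud+\Ord(\eps)$.
There is an absolute constant $K_0$ such that, for each fixed $K=\eps^2N\ge K_0$, the beat \eqref{beat} attains this bound:}
\begin{equation}
E=\frac{\mur}{\mud}+\Ord(\eps)=4.6598\ldots+\Ord(\eps). \label{main}
\end{equation}
\emph{For this flow, $\Gamma/(D\mud)\to\mur/\mud$ in every joint limit $\eps\to0$, $D/\eps^2\to0$.}
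\medskip

Degree three is the lowest degree that can produce a finite gain.
For degree two the drift is linear in $\bm x$, so Eq.~\eqref{shell} makes it a rigid rotation, and $E=1+\Ord(\eps)$.

\subsection{Off-resonant oscillations}

The constraint \eqref{shell} fails when two different degrees share a frequency.
For $h_0=\frac12z^2-\frac14\rho^2$ we find $\{h_0,h_2\}=(-xz,-yz,r^2)$.
Condition \eqref{tangent} requires subtracting $\nabla(\frac25h_2+\frac35z)$, which leaves Hill's spherical vortex
\begin{equation}
\bm u_{\mathrm H}=\tfrac35\left(-xz,\,-yz,\,z^2+2\rho^2-1\right).
\end{equation}
Its time-one map $\Psi$ is an analytic volume-preserving diffeomorphism of $\Ball$, and $\Psi(\bm 0)=(0,0,-\tanh\frac35)\ne\bm0$.
Rotating Eq.~\eqref{b} about the $z$ axis gives another field, $\tilde{\bm b}=\{\tilde h_1,h_2\}=-\nabla h_1\times\bm x$.
It also obeys Eq.~\eqref{shear}, and $|\bm b\times\tilde{\bm b}|=r\rho^4|z|$.

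We use the single frequency $\nu=\omega_3$ and a slow period $\Theta$.
Divide $[0,\Theta/2]$ into six equal stages.
The droplet rests in the first.
In the other five we use, in order, the pairs
\[
(h,h')=(h_1,h_2),\quad(\tilde h_1,h_2),\quad(h_0,h_2),\quad(h_1,h_2),\quad(\tilde h_1,h_2),
\]
and set $\psi=\vartheta(s)h$ and $\chi=(2/\nu)(d\sigma/ds)h'$.
Here $\vartheta$ is a smooth cutoff that vanishes near the ends of the stage and equals one wherever $d\sigma/ds\ne0$.
The drift is then $d\sigma/ds$ times $\bm b$, $\tilde{\bm b}$, $\bm u_{\mathrm H}$, $\bm b$, $\tilde{\bm b}$, respectively.

In the stage with $\bm u_{\mathrm H}$, let $\sigma$ rise from $0$ to $1$.
In each of the other four, let $\sigma$ be $\Theta$ times a fixed nonzero smooth function of $s/\Theta$ supported inside the stage.
Its variance is proportional to $\Theta^2$.
Extend $\psi$ evenly and $\chi$ oddly in $s$, with period $\Theta$, and put $f_2=-\langle f_1^2\rangle$.
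The flow is reciprocal with $T=\Theta/\eps^2$ whenever $\nu T/2\pi$ is an integer.

The last two stages act on $w\circ\Psi^{-1}$.
Keeping the contribution of the first stage and applying Eq.~\eqref{shear} four times, we get
\begin{equation}
Q^0(w)\ge c_1\int_\Ball\Big[|\nabla w|^2+\Theta^2\sum_{i=1}^4(\bm b_i\cdot\nabla w)^2\Big]
\ge c_1\int_\Ball(1+\Theta^2d)\,|\nabla w|^2, \label{weighted}
\end{equation}
with $c_1>0$ independent of $\Theta$.
The fields $\bm b_i$ are $\bm b$, $\tilde{\bm b}$, and their pullbacks by $\Psi$.
The function $d(\bm a)$ is the smallest eigenvalue of $\sum_i\bm b_i\bm b_i^{\mathsf T}$.

At almost every point, the first two fields span the plane normal to $\bm a$, and the last two span the plane normal to $\nabla|\Psi|^2$.
The latter gradient is nonzero at the origin, because $\Psi(\bm0)\ne\bm0$.
The analytic field $\bm a\times\nabla|\Psi|^2$ is therefore not identically zero, and it vanishes only on a null set.
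Hence the two planes differ, and $d>0$, almost everywhere.

For $w$ of zero mean, the Sobolev--Poincar\'e and H\"older inequalities give
\[
\|w\|^2\le c_2\|\nabla w\|^2_{L^{6/5}}\le c_2\Big[\int_\Ball(1+\Theta^2d)^{-3/2}\Big]^{2/3}\int_\Ball(1+\Theta^2d)|\nabla w|^2 .
\]
The bracket tends to zero as $\Theta\to\infty$ by dominated convergence.
Thus $\lambda^0\to\infty$ by Eq.~\eqref{weighted}.
Choosing first $\Theta$ and then $\eps$ in Eq.~\eqref{Q0}, we obtain the following.

\medskip\noindent\textbf{Theorem 2.}
\emph{For every $E_*>0$ there is a family of reciprocal oscillations with $\eps\to0$, $\eps^2T$ fixed, and $p_{\mathrm{ac}}=\Ord(\eps)$, for which $E>E_*$.
Its first-order deformation contains only degrees two and three, with one carrier frequency.}

\subsection{Single standing modes}

Finally, we return to the flows of Ref.~\cite{Koyano2020}, allowing any real spherical harmonic $Y$ of degree $\ell\ge2$.
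Let $f_1=Y\cos\omega_\ell t$ and $\psi=r^\ell Y/\ell$, and let $H$ be the Hessian of $\psi$.
We take $f_2=\bar f_2+\hat f_2\cos2\omega_\ell t$, where the mean deformation solves the time average of Eq.~\eqref{dyn2}:
\begin{equation}
-(2+\Delta_S)\bar f_2=\frac{\omega_\ell^2}{4}\left(Y^2-\frac{|\nabla_SY|^2}{\ell^2}\right)+(\ell^2+\ell-1)Y^2+\text{const}.
\end{equation}
Such mean deformations were calculated in Refs.~\cite{Tsamopoulos,Koyano2020}.
Denote the component of degree two by $[\cdot]_2$.
Since $|\nabla_SY|^2=\frac12\Delta_SY^2+\ell(\ell+1)Y^2$,
\begin{equation}
[\,|\nabla_SY|^2]_2=(\ell^2+\ell-3)[Y^2]_2,\qquad
[\bar f_2]_2=\frac{3\ell^3+6\ell^2+\ell-6}{16\ell}\,[Y^2]_2 . \label{mean}
\end{equation}
The result will not depend on $\hat f_2$.
When a second harmonic is resonant, as for $\ell=5$ and $10$, we assume that it is held bounded by an oscillating pressure of order $\eps^2$.

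Write $\bm X_t=\bm a+\eps\nabla\psi\cos\omega_\ell t+\eps^2\bm X^{(2)}+\Ord(\eps^3)$, and let $\bm V$ be the period average of $\bm X^{(2)}$.
Expanding $G$, the identity $\det F=1$, and the condition that the unit sphere is mapped to $r=f$ gives
\begin{gather}
\bar G=I+\eps^2G_2+\Ord(\eps^3),\qquad G_2=\tfrac32H^2-\nabla\bm V-\nabla\bm V^{\mathsf T}, \label{G2}\\
\nabla\cdot\bm V=\tfrac14|H|^2,\qquad
V_n:=\bm n\cdot\bm V|_{r=1}=\bar f_2+\frac{2\ell-1}{4\ell^2}|\nabla_SY|^2, \label{V}
\end{gather}
where $|H|^2=\operatorname{tr}H^2$.
In particular $\operatorname{tr}G_2=|H|^2$.
For $Y=\sin^n\theta\cos n\varphi$ this equals $2(n-1)^2\rho^{2(n-2)}$, in agreement with Eq.~\eqref{source}.

Let $w$ be the dipole in the direction $\bm e$.
Degenerate perturbation theory~\cite{Kato} gives
\begin{equation}
\lambda=\mud+\eps^2\min_{\bm e}\frac{\int_\Ball\nabla w\cdot G_2\nabla w}{\|w\|^2}+\Ord(\eps^3). \label{pert}
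\end{equation}
Put $\mathcal L=|\nabla w|^2-\mud w^2$.
Then
$\nabla\cdot[2(\bm V\cdot\nabla w)\nabla w-\mathcal L\bm V]=2\nabla w\cdot(\nabla\bm V)\nabla w-\mathcal L\,\nabla\cdot\bm V$.
Integrating this identity and using the Neumann condition, we obtain
\begin{equation}
\int_\Ball\nabla w\cdot G_2\nabla w=\frac32\int_\Ball|H\nabla w|^2-\frac14\int_\Ball|H|^2\mathcal L+4\pi\langle V_n\mathcal L\rangle. \label{three}
\end{equation}

These integrals are evaluated in Appendix~\ref{appint}.
Apart from the factor $\langle Y^2\rangle$, they depend on $Y$ and $\bm e$ only through $\ell$ and
\begin{equation}
\tau(\bm e)=\frac{3\langle(\bm e\cdot\nabla\psi)^2\rangle}{\langle|\nabla\psi|^2\rangle}-1, \label{tau}
\end{equation}
which measures the excess of kinetic energy in the direction $\bm e$.
The quotient in Eq.~\eqref{pert} equals $2\mud\langle Y^2\rangle(A_\ell-B_\ell\tau)/(\mud-2)$, with
\begin{align}
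A_\ell&=\frac{(\ell-1)(2\ell+1)}{2\ell}\,(2-m_\ell+\ell J_\ell), \label{A}\\
B_\ell&=(1+\mud)R_\ell-\frac{\ell-1}{2\ell}\left[(2\ell+1)(\ell+1-\ell m_\ell)+6(\ell-1)^2J_\ell\right], \label{B}\\
R_\ell&=\frac{3\ell^4+14\ell^3+5\ell^2-34\ell+12}{8\ell(2\ell+3)}. \label{R}
\end{align}
The numbers $m_\ell$ and $J_\ell$ are rational functions of $\mud$, given by
\begin{equation}
m_2=0,\qquad J_\ell=\frac{\mud-2\ell+(2\ell+1)m_\ell}{2(2\ell-3)},\qquad
m_{\ell+1}=\frac{\ell-1}{\mud}\left[1-(2\ell-7)J_\ell\right]. \label{rec}
\end{equation}
Table~\ref{tab} lists the first values.
Appendix~\ref{appsign} proves $B_\ell>2A_\ell>0$ for all $\ell\ge6$.
For a sectoral mode, $\tau=-1$ in the vertical direction and $\tau=1/2$ in every horizontal direction.
We conclude as follows.

\medskip\noindent\textbf{Theorem 3.}
\emph{For the standing Rayleigh mode with shape $Y$ of degree $\ell\ge2$,}
\begin{equation}
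E=1+\frac{2\langle Y^2\rangle}{\mud-2}\left[A_\ell-B_\ell\max_{\bm e}\tau(\bm e)\right]\eps^2+\Ord(\eps^3). \label{standing}
\end{equation}
\emph{At sufficiently small amplitude, the sectoral mode $Y=\sin^n\theta\cos n\varphi$ has $E>1$ for $n=2,3,4$, and $E<1$ for each $n\ge5$.}

\begin{table}[h]
\caption{Values of Eqs.~\eqref{A}--\eqref{rec}. The last column is the coefficient of $\eps^2$ in Eq.~\eqref{standing} for $Y=\sin^\ell\theta\cos\ell\varphi$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\ell$ & $m_\ell$ & $J_\ell$ & $A_\ell$ & $B_\ell$ & $A_\ell-B_\ell/2$ & sectoral coefficient\\
\hline
2 & 0 & 0.166479 & 2.916 & 1.905 & $1.964$ & $0.449$\\
3 & 0.346054 & 0.125889 & 4.740 & 6.303 & $1.589$ & $0.311$\\
4 & 0.519686 & 0.101013 & 6.360 & 12.639 & $0.040$ & $0.007$\\
5 & 0.622429 & 0.084263 & 7.915 & 20.896 & $-2.533$ & $-0.401$
\end{tabular}
\end{ruledtabular}
\end{table}

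\section{Discussion}

The retardation in Theorem~3 is compatible with the local enhancement in Eq.~\eqref{source}.
The values of $\tau$ in three orthogonal directions sum to zero, and $A_\ell>0$, so the mean of the three dipole rates always increases.
Mixing is limited by the smallest of these rates.
By Eq.~\eqref{mean}, a sectoral oscillation makes the droplet oblate on average, which lengthens the horizontal diffusion path.
From $n=5$ onward this loss exceeds the gain due to strain.
Even for $n=2$, the $\eps^2$ term is below $2\%$ at $\eps=0.2$.

The beat \eqref{beat} has the same orders of amplitude, speed, and applied pressure as a standing mode.
Its larger effect comes from its long period, during which the drift accumulates before being undone.
The condition $D\ll\eps^2$ in Theorem~1 is mild.
For a water droplet of radius $1$~mm and a solute diffusivity of $10^{-9}\,\mathrm{m^2/s}$, the dimensionless $D$ is about $4\times10^{-6}$.

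The results have three limitations.
First, the compactness argument gives no numerical value for $K_0$, and the error in Eq.~\eqref{main} depends on $K$.
Second, the upper bound concerns periods of order at most $\eps^{-2}$; on longer times, a drift of higher order may cross the concentric spheres.
Third, the model is irrotational, like that of Ref.~\cite{Koyano2020}.
Viscous and acoustic streaming can add a mean flow that violates Eq.~\eqref{shell}, so the bound need not hold in an experiment where they are important.

\section{Summary}

We have determined how small reciprocal deformations change the mixing rate of an inviscid droplet.
A single standing mode changes it only at order $\eps^2$, and sectoral modes with $n\ge5$ lower it.
A slow beat of two modes of degree three multiplies it by $4.6598\ldots$ in the limit of vanishing amplitude.
This is the largest possible factor for resonant oscillations with period $\Ord(\eps^{-2})$, because their drift never crosses concentric spheres.
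An off-resonant mode of degree two removes this constraint and makes arbitrarily large factors possible, while every fluid element still returns to its starting point after each period.

\appendix

\section{Limit of small diffusion coefficient\label{appavg}}

Rescale the period to one and put $\delta=DT$.
Let $U_{1/2}$ be the solution operator of Eq.~\eqref{lag} from $t=0$ to $t=1/2$.
Reciprocity gives $Q_{1-t}=Q_t$, so $U=U_{1/2}^*U_{1/2}$.
Thus $U$ is compact, self-adjoint, and nonnegative, and its largest eigenvalue is $e^{-\Gamma T}=\|U_{1/2}\|^2$.

Let $w$ be a minimizer in Eq.~\eqref{lambda}, and let $c$ be the solution with $c(0)=w$.
In terms of the bilinear form associated with $Q_t$, we have $\frac12\frac{d}{dt}\|c-w\|^2=-\delta\,Q_t(c,c-w)$.
Hence $\int_0^{1/2}Q_t(c)\,dt\le\int_0^{1/2}Q_t(c,w)\,dt$.
The Cauchy--Schwarz inequality gives $\int_0^{1/2}Q_t(c)\,dt\le\int_0^{1/2}Q_t(w)\,dt=\lambda/2$.
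Therefore
\begin{equation}
e^{-\Gamma T}\ge\|c(1/2)\|^2=1-2\delta\int_0^{1/2}Q_t(c)\,dt\ge1-\delta\lambda .
\end{equation}
Along the sequence considered in Eq.~\eqref{limit}, $\lambda$ tends to the eigenvalue $\lambda_\infty$ of the limiting tensor.
Thus $\limsup\Gamma/D\le\lambda_\infty$.

For the reverse inequality, let $c$ start from a leading eigenvector of $U$.
The function $p=e^{\Gamma Tt}c$ is periodic, and we normalize it by $\int_0^1\|p\|^2dt=1$.
It satisfies
\begin{equation}
\partial_tp=\delta\left[(\Gamma/D)\,p+\nabla\cdot(G\nabla p)\right],\qquad \frac\Gamma D=\int_0^1Q_t(p)\,dt .
\end{equation}
The upper bound shows that $p$ is bounded in $L^2(0,1;H^1)$, and then that $\partial_tp\to0$ in $L^2(0,1;(H^1)^*)$.
Consequently $p-\bar p\to0$ in the latter space and, by interpolation, in $L^2(0,1;L^2)$.
The time averages $\bar p$ are bounded in $H^1$, so a subsequence converges in $L^2$ to a function $p_\infty$ of unit norm and zero mean.
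Then $p\to p_\infty$ weakly in $L^2(0,1;H^1)$.
Uniform convergence of $G$ and weak lower semicontinuity give $\liminf\Gamma/D\ge\lambda_\infty$ along this subsequence.
The argument applies to every subsequence, which proves Eq.~\eqref{limit}.

\section{Explicit forms of the integrals in Eq.~\eqref{three}\label{appint}}

We write $\mu=\mud$, $\zeta=\bm e\cdot\bm n$, $P_L=P_L(\zeta)$, and $\partial_e=\bm e\cdot\nabla$, and we normalize $\langle Y^2\rangle=1$.
A homogeneous polynomial $p$ of degree $k$ satisfies
\begin{equation}
\langle P_L\nabla^2p\rangle=(k-L)(k+L+1)\langle P_L\,p\rangle,\qquad
\langle\partial_ep\rangle=(k+2)\langle\zeta p\rangle,\qquad
\langle\zeta\partial_ep\rangle=\frac k3\langle p\rangle+\frac{2(k+3)}3\langle P_2\,p\rangle .
\end{equation}
The first identity follows from the polar form of the Laplacian, and the second from the divergence theorem.
The third is the second applied to $(\bm e\cdot\bm x)p$.

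Orthogonality of spherical harmonics gives $\langle\psi\,\partial_e^2\psi\rangle=0$, so $\langle(\partial_e\psi)^2\rangle=\frac12\langle\partial_e^2(\psi^2)\rangle$.
Also $|\nabla\psi|^2=\frac12\nabla^2(\psi^2)$, $|H|^2=\frac12\nabla^2|\nabla\psi|^2$, and $|H\bm e|^2=\frac12\nabla^2(\partial_e\psi)^2$.
With Eq.~\eqref{tau}, these relations yield
\begin{gather}
\langle Y^2P_2\rangle=\frac{\ell\tau}{2\ell+3},\qquad
\langle|\nabla\psi|^2\rangle=\frac{2\ell+1}{\ell},\qquad
\langle|\nabla\psi|^2P_2\rangle=\frac{(\ell-1)\tau}{\ell}, \label{ang1}\\
\langle|H|^2\rangle=\frac{(\ell-1)(4\ell^2-1)}{\ell},\qquad
\langle|H|^2P_2\rangle=\frac{(\ell-1)(\ell-2)(2\ell+1)\tau}{\ell},\\
\langle|H\bm e|^2\rangle=\frac{1+\tau}3\langle|H|^2\rangle,\qquad
\langle\zeta\,\partial_e|\nabla\psi|^2\rangle=\frac{2(\ell-1)(2\ell+1)(1+\tau)}{3\ell}. \label{ang3}
\end{gather}

Write the dipole as $w=\alpha(r)\,\bm e\cdot\bm x$, where
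\begin{equation}
\alpha=\frac{j_1(k_{\mathrm d}r)}{r\,j_1(k_{\mathrm d})},\qquad
\beta=r\alpha'=-\frac{j_2(k_{\mathrm d}r)}{j_2(k_{\mathrm d})},\qquad
\alpha''+\frac4r\alpha'+\mu\alpha=0. \label{ode}
\end{equation}
Thus $\alpha(1)=1$ and $\beta(1)=-1$.
Define
\begin{equation}
I_\ell=\int_0^1r^{2\ell-2}\alpha^2dr,\qquad
J_\ell=\int_0^1r^{2\ell-2}\beta^2dr,\qquad
M_\ell=-2\int_0^1r^{2\ell-2}\alpha\beta\,dr,\qquad m_\ell=(\ell-2)M_\ell . \label{moments}
\end{equation}
Integrate $M_\ell$ by parts, and integrate the differential equation in Eq.~\eqref{ode} against $r^{2\ell}\alpha$ and $r^{2\ell+1}\alpha'$.
This gives
\begin{equation}
M_\ell=(2\ell-1)I_\ell-1,\qquad
\mu I_{\ell+1}=1+J_\ell-m_\ell,\qquad
(2\ell+1)\mu I_{\ell+1}=1+\mu-(2\ell-7)J_\ell . \label{radial}
\end{equation}
Eliminating $I_{\ell+1}$ gives Eq.~\eqref{rec}.
Moreover, $(3/4\pi)\|w\|^2=I_3=(\mu-2)/(2\mu)$.

Since $\nabla w=\alpha\bm e+\beta\zeta\bm n$ and $H\bm x=(\ell-1)\nabla\psi$,
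\begin{gather}
|H\nabla w|^2=\alpha^2|H\bm e|^2+(\ell-1)\frac{\alpha\beta}{r}\,\zeta\,\partial_e|\nabla\psi|^2+(\ell-1)^2\frac{\beta^2}{r^2}\zeta^2|\nabla\psi|^2,\\
\mathcal L=\alpha^2+(2\alpha\beta+\beta^2-\mu r^2\alpha^2)\,\zeta^2 .
\end{gather}
Equation~\eqref{radial} implies $\int_0^1r^{2\ell-2}(2\alpha\beta+\beta^2-\mu r^2\alpha^2)\,dr=(\ell-3)M_\ell-1$.
Using $\zeta^2=(1+2P_2)/3$ and Eqs.~\eqref{ang1}--\eqref{ang3}, we find
\begin{align}
\frac3{4\pi}\int_\Ball|H\nabla w|^2&=\frac{\ell-1}{\ell}\Big\{(2\ell+1)(1+\tau)(1-m_\ell)+(\ell-1)\left[2\ell+1+2(\ell-1)\tau\right]J_\ell\Big\},\\
\frac3{4\pi}\int_\Ball|H|^2\mathcal L&=\frac{(\ell-1)(2\ell+1)}{\ell}\Big\{(2\ell-3)m_\ell-2(\ell-2)+2\tau\left[(\ell-3)m_\ell-\ell+2\right]\Big\}.
\end{align}
At the surface, $3\mathcal L=2-\mu-2(1+\mu)P_2$.
Equations~\eqref{mean}, \eqref{V}, and \eqref{ang1}, with $\langle\bar f_2\rangle=-1/2$, give
\begin{equation}
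3\langle V_n\mathcal L\rangle=(2-\mu)\frac{(\ell-1)(2\ell+1)}{4\ell}-(1+\mu)R_\ell\,\tau .
\end{equation}
Insert the last three formulas in Eq.~\eqref{three}.
In the part independent of $\tau$, use $\mu=2(2\ell-3)J_\ell+2\ell-(2\ell+1)m_\ell$.
The result is $(3/4\pi)\int_\Ball\nabla w\cdot G_2\nabla w=A_\ell-B_\ell\tau$, with the coefficients \eqref{A} and \eqref{B}.

\section{Signs of the coefficients for $\ell\ge6$\label{appsign}}

On $(0,k_{\mathrm d}]$, the functions $j_1(x)$ and $j_2(x)$ increase, while $j_1(x)/x$ and $j_2(x)/x^2$ decrease.
Thus $1\le\alpha\le1/r$ and $r^2\le-\beta\le1$.
Equation~\eqref{moments} then gives
\begin{equation}
\frac{2(\ell-2)}{2\ell+1}\le m_\ell\le\frac{\ell-2}{\ell-1},\qquad 0<J_\ell\le\frac1{2\ell-1}.
\end{equation}
In particular $A_\ell>0$.
From Eqs.~\eqref{A} and \eqref{B},
\begin{align}
2A_\ell-B_\ell+(1+\mud)R_\ell
&=\frac{\ell-1}{2\ell}\Big\{(2\ell+1)\left[\ell+5-(\ell+2)m_\ell\right]+(10\ell^2-10\ell+6)J_\ell\Big\}\nonumber\\
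&\le\frac{\ell-1}{2\ell}\,(11\ell+13+5\ell)<8\ell .
\end{align}
The inequality $R_\ell\ge25\ell/16$ is equivalent to $6\ell^4-22\ell^3-65\ell^2-68\ell+24\ge0$.
It holds for $\ell\ge6$, since $6\ell^4\ge36\ell^3$, $14\ell^3\ge84\ell^2$, and $19\ell^2\ge68\ell$.
As $25(1+\mud)/16>8$, we obtain $B_\ell>2A_\ell$ for all $\ell\ge6$.

\end{document}
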